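# Steady shear-thinning flows with arbitrary fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias and Santos constructed steady power-law flows with arbitrary fluxes in domains with unbounded outlets, for exponents $p\ge2$. We extend this to shear-thinning fluids with no Newtonian part in the stress. In planar and axisymmetric domains, solutions exist for all fluxes when $1+1/\sqrt2<p\le 2$, with bounds polynomial in the flux. Without symmetry, in uniformly Lipschitz domains, they exist for fluxes up to $c/(2-p)$. We also solve the planar Dirichlet problem with arbitrarily large inflow data. The main tool is a flux carrier built from the stream function of the solution itself.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a domain with locally Lipschitz boundary. It contains disjoint open outlets $\Omega_1,\dots,\Omega_N$, $N\ge2$, and $\Omega_0=\Omega\setminus\bigcup_i\Omega_i$ is bounded. In Cartesian coordinates $(t,x')$ depending on $i$,
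$$\Omega_i=\{t>0,\ x'\in\Sigma_i(t)\},\qquad \partial\Omega_i\cap\{t>0\}\subset\partial\Omega .$$
The sections are connected, and $\{|x'|<l\}\subset\Sigma_i(t)\subset\{|x'|<L\}$ for fixed $l,L>0$.

We cover $\Omega$ by the *cells*
$$Q_0=\Omega_0\cup\bigcup_i(\Omega_i\cap\{t<2\}),\qquad Q_{(i,m)}=\Omega_i\cap\{m<t<m+2\},\quad m=1,2,\dots,$$
written $Q_j$ for short. The sets $\Omega_i\cap\{m<t<m+1\}$, $m=1,2,\dots$, are called *blocks*. We call $\Omega$ *uniformly Lipschitz* if the cells and blocks are Lipschitz domains with uniformly bounded Lipschitz character. We call $\Omega$ *axisymmetric* if $n=3$, $N=2$, and $\Omega$ is invariant under rotations about a line which is the $t$-axis of both outlets.

The stress $S$ is a continuous, strictly monotone map on symmetric matrices such that, for some $\Lambda\ge1$,
$$S(Y):Y\ge\Lambda^{-1}|Y|^p-\Lambda,\qquad |S(Y)|\le\Lambda(1+|Y|^{p-1}).\tag{1.1}$$
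It is *isotropic* if $S(OYO^T)=OS(Y)O^T$ for all orthogonal $O$. The power law $|Y|^{p-2}Y$ and the Carreau law $(1+|Y|^2)^{(p-2)/2}Y$ are isotropic examples.

Let $Dv$ be the symmetric gradient and $p'=p/(p-1)$. Given $\alpha\in\mathbb R^N$ with $\sum\alpha_i=0$, the Ladyzhenskaya–Solonnikov problem is the following.

**Problem (LS).** Find a solenoidal $v\in W^{1,p}_{\rm loc}(\overline\Omega)$, with zero trace on $\partial\Omega$ and flux $\alpha_i$ through $\Sigma_i(t)$, such that
$$\int_\Omega S(Dv):D\varphi+(v\cdot\nabla v)\cdot\varphi=0\quad\text{for all solenoidal }\varphi\in C_c^\infty(\Omega),\tag{1.2}$$
and $\int_{\Omega_i\cap\{t<T\}}|\nabla v|^p=O(T)$ as $T\to\infty$.

The pressure is recovered by de Rham's theorem.

### Previous results

For arbitrary fluxes, (LS) was solved by Ladyzhenskaya and Solonnikov [LS] for Newtonian fluids, and by Dias and Santos [DS] for the power law with $p\ge2$.

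Yang and Yin [YY] treated $S(Y)=\mu_0Y+\mu_1|Y|^{p-2}Y$, including certain widening outlets. For $p<2$ they require $\mu_0>0$, so their dissipation is still quadratic. For shear-thinning liquids and cylindrical outlets, Galdi and Grisanti [GG] proved existence and uniqueness for small flux.

The same restriction appears in bounded domains. For $p<2$, the known results require the normal component of the boundary data to be zero or small; see Jeßberger and Růžička [JR] and the survey there. I know of no large-flux existence theorem in such geometries under (1.1) with $p<2$.

### New results

Put
$$p_*=1+\frac1{\sqrt2}\approx1.707,\qquad \mu=\frac{2p^2-4p+1}{3p-2}.$$
Then $0<\mu<1$ for $p_*<p\le2$.

**Theorem 1 (arbitrary fluxes).** *Let $p_*<p\le2$. Assume that $n=2$, or that $\Omega$ is axisymmetric and $S$ is isotropic. Then (LS) has a solution for every $\alpha$, and*
$$\sup_j\int_{Q_j}|\nabla v|^p\le C(\Omega,p,\Lambda)\,(1+|\alpha|)^{3/\mu}.\tag{1.3}$$

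In the plane, no symmetry, simple connectedness or uniform regularity of the walls is assumed.

**Theorem 2 (no symmetry).** *Let $n\in\{2,3\}$ and let $\Omega$ be uniformly Lipschitz. There is $c_0=c_0(\Omega,\Lambda)>0$, independent of $p$, such that (LS) has a solution with $\sup_j\int_{Q_j}|\nabla v|^p<\infty$ whenever*
$$\frac{3n}{n+2}<p<2,\qquad (2-p)\,|\alpha|\le c_0 .$$

So in three dimensions every given flux is admissible for an interval of exponents below $2$.

**Theorem 3 (large inflow).** *Let $G\subset\mathbb R^2$ be a bounded Lipschitz domain, $p_*<p\le2$ and $f\in W^{-1,p'}(G)$. Let $b\in W^{1,p}(\mathbb R^2)\cap L^\infty(\mathbb R^2)$ be solenoidal. Then*
$$-\operatorname{div}S(Dv)+v\cdot\nabla v+\nabla P=f,\qquad \operatorname{div}v=0,\qquad v|_{\partial G}=b|_{\partial G}$$
*has a weak solution $v\in W^{1,p}(G)$.*

For smooth $G$, this covers all smooth boundary data with zero net flux through each component of $\partial G$.

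I do not claim that $p_*$ is optimal. The case of fixed $p<2$, arbitrary flux and a general three-dimensional domain is not settled here.

### The idea

Let $J$ be the $L^p$ norm of $Dv$. Testing with $v-b$, for a fixed flux carrier $b$, leaves a convective term of order $J^2$. For $p<2$ this is not controlled by the dissipation $J^p$, however small its coefficient.

In the plane, write $v=\nabla^\perp\psi$ and $b=\nabla^\perp\theta$. We replace $b$ by
$$a=\nabla^\perp\big(\theta\,\eta(\psi/M)\big)=\eta(\psi/M)\,b+M^{-1}\theta\,\eta'(\psi/M)\,v,$$
where $\eta$ is a cut-off. The second term is parallel to $v$, so it drops out of the convective term written in rotational form. The first is supported in $\{|\psi|\le2M\}$, where integrals of powers of $|v|$ gain a factor $M/J$. Taking $M$ to be a suitable power of $J$ gives $J^p\lesssim J^{p-\mu}$.

Level sets of the stream function were used for Newtonian flows, in arguments by contradiction, by Amick [A] and by Korobkov, Pileckas and Russo [KPR]. Lemma 6 below is a discrete form of the Saint-Venant argument of [LS]. A localized Minty argument, as in Lemma 5, also appears in [DS].

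## 2. Approximation and localization

Throughout, $3/2<p\le2$. Fix smooth functions $\eta,\sigma:\mathbb R\to[0,1]$ such that:

- $\eta=1$ on $[-1,1]$ and $\eta=0$ outside $(-2,2)$;
- $\sigma$ is nondecreasing, $\sigma=0$ on $(-\infty,\frac14]$ and $\sigma=1$ on $[\frac34,\infty)$.

Besides the Korn and Sobolev inequalities, we use two classical facts about a bounded Lipschitz domain $U$ (see [G, Ch. III]).

- *Bogovskii's theorem.* Each $F\in L^p(U)$ with mean zero equals $\operatorname{div}w$ for some $w\in W_0^{1,p}(U)$ with $\|w\|_{W^{1,p}}\le C\|F\|_p$.
- *Hardy's inequality.* $\|u/\operatorname{dist}(\cdot,\partial U)\|_p\le C\|\nabla u\|_p$ for $u\in W^{1,p}_0(U)$.

These two constants are controlled by the diameter and Lipschitz character of $U$. They, and Korn's constants, can be taken uniform in $p\in[3/2,2]$.

We work in one of three settings: $n=2$; $n=3$ with $p>9/5$; or the *axisymmetric setting* of Theorem 1. In the last, we use cylindrical coordinates $(z,r)$. A field is called *symmetric* if it is equivariant under the group $O(2)$ of isometries fixing the axis pointwise, that is, axisymmetric without swirl.

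Define
$$\nabla^\perp\xi=(\partial_2\xi,-\partial_1\xi)\quad\text{in the plane},\qquad \nabla^\perp\xi=\frac1r(\partial_r\xi\,e_z-\partial_z\xi\,e_r)\quad\text{for }\xi=\xi(z,r).$$
In both cases $\nabla^\perp$ obeys the product and chain rules, and $\operatorname{div}\nabla^\perp\xi=0$. For a symmetric solenoidal field $v$ we always use the stream function $\int_0^r v_z(z,s)\,s\,ds$.

### Cells

Define a partition of unity on $\Omega$ by
$$\chi_{(i,m)}=1_{\Omega_i}\big(\sigma(t-m)-\sigma(t-m-1)\big),\qquad \chi_0=1-\sum_{j\ne0}\chi_j .$$
Let $\tilde\chi_j$ be slightly wider cut-offs, with values in $[0,1]$ and uniformly bounded gradients, equal to $1$ on $\operatorname{supp}\chi_j$ and vanishing in $\Omega\setminus Q_j$.

Two distinct cells are *adjacent* if they meet, and their intersection is then a block. For a finite set $I$ of indices, let $\chi_I=\sum_{j\in I}\chi_j$, and let $\partial I$ be the set of indices outside $I$ adjacent to $I$. Then $\nabla\chi_I$ is supported in the *interface blocks* $Q_j\cap Q_{j'}$ with $j\in I$, $j'\in\partial I$. If $I$ is connected, then $\#\partial I\le N$.

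For fields $v$ vanishing on $\partial\Omega$,
$$\|v\|_{W^{1,p}(Q_j)}+\|v\|_{L^q(Q_j)}\le C(\Omega)\|Dv\|_{L^p(Q_j)},\tag{2.1}$$
with $q=3$, and also with $q=2p'$ if $p>3n/(n+2)$.

To see this on a block, extend $v$ by zero to $(m,m+1)\times\{|x'|<2L\}$. Apply Korn's inequality for fields vanishing on $\{|x'|>L\}$, and then Sobolev's inequality. For $Q_0$, apply in addition the inequalities for $W_0^{1,p}(Q_0)$ to $\chi_0v$.

### A reference carrier

A *carrier* is a smooth solenoidal field supported in $\Omega$ with fluxes $\alpha_i$. In the axisymmetric setting it is also required to be symmetric.

Join one point of $\Omega$ to infinity by polygonal paths $\Gamma_i\subset\Omega$ with finitely many edges. The last edge of $\Gamma_i$ is a ray in the inner cylinder of $\Omega_i$. If $\tau_i$ is the unit tangent, the measure $\sum_i\alpha_i\tau_i\,\mathcal H^1|_{\Gamma_i}$ is solenoidal, because $\sum\alpha_i=0$. Mollify it at a small fixed scale. In the axisymmetric setting, choose paths avoiding the axis and then average over $O(2)$.

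This gives a carrier $b$ with
$$|b|+|\nabla b|\le C|\alpha|,\qquad \operatorname{dist}(\operatorname{supp}b,\partial\Omega)\ge d_0>0 .$$
In the planar and axisymmetric settings,
$$b=\nabla^\perp\theta,\qquad |\theta|+|\nabla\theta|+|\nabla^2\theta|\le C|\alpha|.\tag{2.2}$$
In the plane, $\theta$ is the mollification of a function with finitely many values. In the axisymmetric setting, (2.2) follows from the integral formula, and $\theta=0$ for $r\le r_0$, with some $r_0>0$.

### Truncated problems

For integers $k\ge3$, let $G_k$ be $\Omega$ with the sets $\Omega_i\cap\{t\ge k\}$ removed. In the axisymmetric setting, also remove $\{r\le1/k\}$.

Let $V_k$ be the space of solenoidal $u\in W^{1,p}(\mathbb R^n)$ that vanish a.e. outside $G_k$ and, in the axisymmetric setting, are symmetric. Such fields have zero flux through every section.

The embedding $V_k\subset X:=L^{2p'}(G_k)$ is compact in all three settings. In the axisymmetric one, this is the two-dimensional embedding, since the axis has been removed. We norm $X$ by $\|u\|_*=\max_j\|u\|_{L^{2p'}(Q_j)}$.

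**Lemma 4.** *For every carrier $a$ and every $R>0$, there is $u\in V_k$ such that $v=a+u$ and $\lambda=\eta(\|u\|_*/R)$ satisfy*
$$\int_\Omega S(Dv):D\varphi+\lambda\,(v\cdot\nabla v)\cdot\varphi=0\qquad\text{for all }\varphi\in V_k.\tag{2.3}$$

*Proof.* For $w\in X$, the Browder–Minty theorem gives a unique $\mathcal Tw\in V_k$ with
$$\int S(Da+D\mathcal Tw):D\varphi=\eta(\|w\|_*/R)\int(a+w)\otimes(a+w):\nabla\varphi\qquad(\varphi\in V_k).$$
The right side is a continuous and uniformly bounded function of $w$ with values in $V_k'$. So $\mathcal T(X)$ is bounded in $V_k$ and precompact in $X$.

If $w_m\to w$ in $X$, Minty's lemma and uniqueness give $\mathcal Tw_m\rightharpoonup\mathcal Tw$ in $V_k$. Hence $\mathcal T:X\to X$ is continuous. Schauder's theorem gives a fixed point, and integration by parts gives (2.3). ∎

**Lemma 5.** *Let $a$ be a carrier. Suppose that $v_k\in a+V_k$ satisfy (2.3) with $\lambda=1$, and that $\|Dv_k\|_{L^p(Q_j)}\le K_0$ for all $j,k$. Then (LS) has a solution obeying the same bound.*

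*Proof.* By (2.1), along a subsequence, $v_k\rightharpoonup v$ in $W^{1,p}$ and $S(Dv_k)\rightharpoonup\bar S$ in $L^{p'}$ on every cell. The bound and the divergence, boundary and flux conditions pass to the limit.

Let $U\Subset\Omega$ be a ball and $0\le\kappa\in C_c^\infty(U)$. In the axisymmetric setting, take instead a solid torus of revolution away from the axis, and an axisymmetric $\kappa$. In all cases $v_k\to v$ in $L^{2p'}(U)$.

Bogovskii's theorem gives $w_k\to0$ in $W^{1,p}_0(U)$ with $\operatorname{div}w_k=-\nabla\kappa\cdot(v_k-v)$. In the axisymmetric setting we average $w_k$ over $O(2)$. Then $\varphi_k=\kappa(v_k-v)+w_k$ lies in $V_k$ for large $k$, and $\varphi_k\to0$ in $L^{2p'}$.

Test (2.3) with $\varphi_k$. The convective term tends to zero, and we obtain
$$\int\kappa\, S(Dv_k):D(v_k-v)\to0 .$$
Monotonicity now gives $\int\kappa(\bar S-S(Y)):(Dv-Y)\ge0$ for every symmetric-matrix field $Y\in L^p(U)$. Taking $Y=Dv\pm\tau Z$ and letting $\tau\downarrow0$ shows that $\bar S=S(Dv)$ where $\kappa>0$, hence a.e. in $\Omega$.

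This proves (1.2), except that in the axisymmetric setting we have it so far only for symmetric $\varphi$ vanishing near the axis.

Let $\varphi=\nabla^\perp\xi$ be any symmetric test field, and put $\varphi_\tau=\nabla^\perp(\sigma(r/\tau)\xi)$. For small $\tau$, these fields are supported in a fixed compact subset of $\Omega$. They vanish near the axis and equal $\varphi$ for $r\ge\tau$. Since $|\xi|+|\partial_z\xi|\le Cr^2$ and $|\partial_r\xi|\le Cr$,
$$|\varphi_\tau|\le C,\qquad \|\nabla(\varphi_\tau-\varphi)\|_p\le C\tau^{2/p-1}\le C .$$
We have $S(Dv)\in L^{p'}_{\rm loc}$, and $v\cdot\nabla v\in L^1_{\rm loc}$ by (2.1). The measure of the support of $\varphi_\tau-\varphi$ tends to zero, so (1.2) holds for $\varphi$.

Finally, by isotropy, the left side of (1.2) is unchanged when a general $\varphi$ is replaced by its $O(2)$-average. ∎

### From sums over cells to single cells

**Lemma 6.** *There are $\delta\in(0,1)$ and $C$, depending only on $\Omega$ and $\Lambda$, with the following property. Let $A\ge1$, $K\ge A/\delta$ and*
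$$J_j=A+\|Dv\|_{L^p(Q_j)}.$$
*Suppose that $\mathcal B=\{j:J_j>K\}$ is finite, and that every $I\subset\mathcal B$ satisfies*
$$\int\chi_I\,S(Dv):Dv\le\delta\sum_{j\in I}J_j^p+C_0\sum_{j\in\partial I}J_j^3.\tag{2.4}$$
*Then $\sup_jJ_j^p\le C(1+C_0)K^3$.*

*Proof.* Each point lies in at most two cells, and $\chi_I=1$ on $\bigcup_{j\in I}Q_j\setminus\bigcup_{j\in\partial I}Q_j$. Using (1.1), we obtain
$$\sum_{I}J_j^p\le4\Lambda\int\chi_I\,S(Dv):Dv+C_1A^p\,\#I+4\sum_{\partial I}J_j^p,$$
with $C_1=C_1(\Omega,\Lambda)$. For $j\in\mathcal B$ we have $A^p\le\delta J_j^p$. With $\delta=1/(8\Lambda+2C_1)$, it follows that
$$\sum_IJ_j^p\le(8\Lambda C_0+8)\sum_{\partial I}J_j^3 .$$
Take $I$ to be a connected component of $\mathcal B$. Then $\#\partial I\le N$ and $J_j\le K$ on $\partial I$. This bounds $J_j$ on $\mathcal B$, and elsewhere $J_j\le K$. ∎

## 3. Proof of Theorem 1

### A level-set inequality

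The following is a variant of the usual truncation estimate for elliptic equations with $L^1$ data.

**Lemma 7.** *Let $\psi\in W^{2,3/2}_{\rm loc}(\mathbb R^2)$. Suppose that $g=\kappa\nabla\psi$, with $0\le\kappa\le1$, belongs to $W^{1,3/2}(\mathbb R^2)$ and has compact support of measure at most $m_0$. Then, for $2\le s\le4$, $c\in\mathbb R$ and $M>0$,*
$$\int_{\{|\psi-c|<2M\}}|g|^s\le C(m_0)\,M\,\|\nabla g\|_{3/2}^{s-1}.$$

*Proof.* Let $T$ be $\psi-c$ truncated at the levels $\pm2M$. Since $|g|^2\le g\cdot\nabla\psi$, the left side is at most
$$\int|g|^{s-2}g\cdot\nabla T=-\int T\operatorname{div}(|g|^{s-2}g)\le CM\int|g|^{s-2}|\nabla g|\le CM\|g\|_6^{s-2}\|\nabla g\|_{3/2}.$$
The last step uses $\frac{s-2}6+\frac23\le1$. The integration by parts is justified by mollifying $T\in W^{1,6}_{\rm loc}$, because $|g|^{s-2}g\in W^{1,1}\cap L^2$. Finally, $\|g\|_6\le C\|\nabla g\|_{3/2}$. ∎

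### Setup

Let $v=b+u$ be given by Lemma 4. Put
$$A=1+|\alpha|,\qquad J_j=A+\|Dv\|_{L^p(Q_j)}.$$
Constants in this section do not depend on $\alpha,j,k,R$ or $\lambda\in[0,1]$.

Let $W$ be the antisymmetric matrix with entries $W_{lm}=\partial_mv_l-\partial_lv_m$. Then
$$v\cdot\nabla v=Wv+\tfrac12\nabla|v|^2,\qquad Wv\cdot v=0 .$$
We have $|v|^2\in W^{1,(2p')'}_{\rm loc}$, and elements of $V_k$ are solenoidal, compactly supported and in $L^{2p'}$. So the gradient term drops out of (2.3), which becomes
$$\mathcal L(\varphi):=\int_\Omega S(Dv):D\varphi+\lambda\,Wv\cdot\varphi=0\qquad(\varphi\in V_k).\tag{3.1}$$

### Step 1: admissible test fields

Write $u=\nabla^\perp\phi$, where $\phi\in W^{2,p}$ has compact support in the plane, or in the half-plane $r>0$. We claim that
$$\phi=0\ \text{ in }\Omega\setminus G_k,\qquad \phi\,1_{\Omega_i}\in W^{2,p}_{\rm loc}(\{t>0\}).\tag{3.2}$$
Indeed, $u1_{\Omega_i}$ is a solenoidal $W^{1,p}$ field in $\{t>0\}$. Integrating it across the sections (radially, in the axisymmetric setting) gives a stream function $\phi_i$. The sections are intervals or discs and the flux is zero, so $\phi_i$ vanishes outside $\Omega_i$. It also vanishes for $t\ge k$. The difference $\phi-\phi_i$ is constant in $\Omega_i$ and zero for large $t$, so $\phi1_{\Omega_i}=\phi_i$. In the axisymmetric setting, $\phi=0$ for $r\le1/k$ by its definition. This proves (3.2).

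Put $\psi=\theta+\phi$, so that $v=\nabla^\perp\psi$. For positive $M\ge\sup|\theta|$, let
$$\Xi_M=\psi-\theta\,\eta(\psi/M)=\phi+\theta\Big(1-\eta\Big(\frac{\theta+\phi}M\Big)\Big).$$
This is a smooth function of $(\theta,\phi)$ which vanishes wherever $\phi=0$. In two variables $W^{2,p}\subset W^{1,2p}\cap L^\infty$. Hence $\Xi_M\in W^{2,p}$, and $\Xi_M$ also has the properties (3.2). Moreover, $\nabla\Xi_M=0$ a.e. outside $\Omega$, since $\nabla\theta=\nabla\phi=0$ there. Thus $\nabla^\perp\Xi_M\in V_k$.

It follows that, after extension by zero outside $\Omega$,
$$\nabla^\perp(\chi_j\Xi_M)\in V_k\qquad\text{for every }j.\tag{3.3}$$
For $j\ne0$ this is a consequence of (3.2) for $\Xi_M$. For $j=0$, subtract from $\nabla^\perp\Xi_M$ the finitely many nonzero fields with $j\neq0$.

### Step 2: the adapted carrier in one cell

Let $\gamma=p(3-p)/(3p-2)$. Direct computation gives
$$\gamma\Big(2-\frac1p\Big)=1-\mu,\qquad 2-\frac\gamma{p'}=p-\mu.\tag{3.4}$$
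In particular, $0<\gamma\le1-\mu$.

Let $K=C_*A^{1/\mu}$, with $C_*$ large, and consider a cell with $J_j>K$. Set
$$M_j=J_j^{1-\gamma}.$$
Then $M_j\ge J_j^\mu\ge C_*^\mu A\ge\sup|\theta|$ for large $C_*$, so (3.3) applies with $M=M_j$. Define
$$a_j=\nabla^\perp\big(\chi_j\theta\,\eta(\psi/M_j)\big)=\eta(\psi/M_j)\,\nabla^\perp(\chi_j\theta)+\frac{\chi_j\theta}{M_j}\,\eta'(\psi/M_j)\,v.\tag{3.5}$$
This field vanishes outside $E_j=\Omega\cap\operatorname{supp}(\chi_j\theta)\cap\{|\psi|<2M_j\}$.

Apply Lemma 7 with $\kappa=\tilde\chi_j1_\Omega$. In the axisymmetric setting, multiply $\kappa$ by $\sigma(r/r_0)$ and work in the $(z,r)$-plane; the weight $r$ is then bounded above and below on $\operatorname{supp}\kappa$. Since $v$ vanishes on $\partial\Omega$, we have $g\in W^{1,p}(\mathbb R^2)$, and $\|\nabla g\|_{3/2}\le CJ_j$ by (2.1). On $E_j$, $|g|=|\nabla\psi|$ is comparable to $|v|$. Therefore
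$$\int_{E_j}|v|^s\le CM_jJ_j^{s-1}\qquad\text{for }s=p'\text{ and }s=2p.\tag{3.6}$$

Differentiating (3.5) and using (2.2), we get
$$|\nabla a_j|\le CA\Big(1+\frac{|\nabla v|}{M_j}+\frac{|v|^2}{M_j^2}\Big)1_{E_j}.$$
By (3.6) with $s=2p$, and by (3.4),
$$\|\nabla a_j\|_p\le CA\Big(1+\frac{J_j}{M_j}+\Big(\frac{J_j}{M_j}\Big)^{2-1/p}\Big)\le CAJ_j^{1-\mu}.\tag{3.7}$$

The last term in (3.5) is orthogonal to $Wv$. So (3.6) with $s=p'$ gives
$$\int|Wv\cdot a_j|\le CA\int_{E_j}|\nabla v||v|\le CAJ_j^2\Big(\frac{M_j}{J_j}\Big)^{1/p'}=CAJ_j^{p-\mu}.\tag{3.8}$$
Since $\|S(Dv)\|_{L^{p'}(Q_j)}\le CJ_j^{p-1}$, we conclude that
$$|\mathcal L(a_j)|\le CAJ_j^{p-\mu}\le CC_*^{-\mu}J_j^p.\tag{3.9}$$

### Step 3: summation

Let $I$ be a finite set of indices with $J_j>K$. By (3.3), the field
$$\sum_{j\in I}\nabla^\perp(\chi_j\Xi_{M_j})=\chi_Iv+w-\sum_{j\in I}a_j,\qquad w:=\psi\,\nabla^\perp\chi_I,$$
belongs to $V_k$. Insert it in (3.1) and use $Wv\cdot v=0$:
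$$\int\chi_IS(Dv):Dv=\sum_{j\in I}\mathcal L(a_j)-\int S(Dv):(v\otimes\nabla\chi_I+\nabla w)-\lambda\int Wv\cdot w.\tag{3.10}$$

The last two integrands are supported in the interface blocks. Let $B\subset Q_j$, $j\in\partial I$, be such a block. We claim that
$$\|w\|_{W^{1,p}(B)}+\|w\|_{L^\infty(B)}\le CJ_j.\tag{3.11}$$

In the plane, Poincaré's inequality bounds the $W^{2,p}$ norm of $\phi1_{\Omega_i}$ on the enclosing rectangle by $C\|u\|_{W^{1,p}(B)}\le CJ_j$. Together with (2.2) and $W^{2,p}\subset L^\infty$, this gives (3.11).

In the axisymmetric setting, extend $v|_B$ by zero in $x'$. On $B$,
$$w=-(\partial_z\chi_I)\,x'\int_0^1v_z(z,sx')\,s\,ds .$$
The $W^{1,p}$ bound follows from Minkowski's inequality, because $\int_0^1s^{1-2/p}ds<\infty$. Also,
$$|w|\le\frac Cr\int_{|y'|<r}|v(z,y')|\,dy'\le C\|v(z,\cdot)\|_{L^2(\mathbb R^2)}\le CJ_j,$$
by the trace theorem on cross sections, which applies since $p\ge3/2$. This proves (3.11).

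Since $p'\le3$, (2.1) gives $\int_B|\nabla v||v|\le CJ_j^2$. Combining (3.9)–(3.11),
$$\int\chi_IS(Dv):Dv\le CC_*^{-\mu}\sum_{j\in I}J_j^p+C\sum_{j\in\partial I}J_j^3,$$
with $C$ independent of $C_*$.

### Step 4: conclusion

On all but finitely many cells $v=b$, and there $J_j\le CA$. So for large $C_*$ all hypotheses of Lemma 6 hold, and
$$\sup_jJ_j^p\le CA^{3/\mu}.$$
By the embedding $V_k\subset X$, this bounds $\|u\|_*$ by a number that may depend on $k$ and $\alpha$, but not on $R$. Choosing $R$ larger than this number forces $\lambda=1$. Lemma 5 and (2.1) now give Theorem 1. ∎

## 4. Proof of Theorem 2

Put $\varepsilon=2-p\in(0,\frac12)$ and $H=e^{1/\varepsilon}$, and assume $\varepsilon|\alpha|\le c_0\le1$. Constants in this section depend only on $\Omega$ and $\Lambda$.

We use the classical Hopf-type carrier (compare [LS], [G]), with its small parameter equal to $2-p$. The resulting bounds are powers of $H$. They enter the critical term only through a power of order $\varepsilon$, and $H^\varepsilon=e$.

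### The carrier

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, which is bounded in $\Omega$. Let $\rho$ be a smooth regularized distance [S, Ch. VI], so that $d\le\rho\le Cd$, $|\nabla\rho|\le C$ and $|\nabla^2\rho|\le C/d$. Set
$$\zeta=\sigma\big(\varepsilon\log(d_0/\rho)\big).$$
Then $\zeta=0$ on $\operatorname{supp}b$ and $\zeta=1$ near $\partial\Omega$.

For $n=2$, let $a=\nabla^\perp(\zeta\theta)=\theta\nabla^\perp\zeta$.

For $n=3$, let
$$\Theta(x)=\frac1{4\pi}\int \frac{b(y)\times(x-y)}{|x-y|^{3}}\,dy$$
be the Biot–Savart field of $b$. It satisfies $\operatorname{curl}\Theta=b$. Since $b$ is supported in finitely many tubes of fixed radius, $|\Theta|+|\nabla\Theta|\le C|\alpha|$. Let $a=\operatorname{curl}(\zeta\Theta)=\nabla\zeta\times\Theta$.

In both cases $b-a$ has a potential vanishing near $\partial\Omega$, and hence has zero fluxes. So $a$ is a carrier, and
$$|a|\le\frac{Cc_0}d,\qquad|\nabla a|\le\frac{Cc_0}{d^2},\qquad \frac1d\le CH\ \text{ on }\operatorname{supp}a.\tag{4.1}$$

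### The estimate

Apply Lemma 4 with this carrier and $R=R_0H^{12}$, where $R_0\ge1$ is chosen below. Put $A=H^2$ and $J_j=A+\|Dv\|_{L^p(Q_j)}$. By (2.1) and (4.1), the $W^{1,p}(Q_j)$ and $L^{2p'}(Q_j)$ norms of $u$ and $v$ are at most $CJ_j$.

Let $I$ be finite. Since $u$ has zero fluxes, $u\cdot\nabla\chi_I$ has mean zero on each interface block $B\subset Q_j$, $j\in\partial I$. Bogovskii's theorem gives $w\in W^{1,p}_0(B)$ with $\operatorname{div}w=-u\cdot\nabla\chi_I$ and $\|w\|_{W^{1,p}(B)}\le CJ_j$. Set $w=0$ outside these blocks. Then $\chi_Iu+w\in V_k$.

Test (2.3) with this field, and use
$$\int\chi_I(v\cdot\nabla u)\cdot u=-\frac12\int|u|^2\,v\cdot\nabla\chi_I .$$
By Hölder's inequality, the terms containing $w$ or $\nabla\chi_I$ are at most $C\sum_{\partial I}J_j^3$. Hence
$$\int\chi_IS(Dv):Dv\le\int\chi_I|\nabla a|\big(|S(Dv)|+|a||u|+\lambda|u|^2\big)+C\sum_{\partial I}J_j^3.\tag{4.2}$$
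The first two terms in the bracket contribute at most $C\sum_I(H^2J_j^{p-1}+H^3J_j)$.

For the third we may assume $\lambda>0$, so that $\|u\|_*\le2R$. Let $F=|u|/d$ on $\operatorname{supp}\chi_j\cap\operatorname{supp}a$, and $F=0$ elsewhere. Hardy's inequality for $\tilde\chi_ju\in W_0^{1,p}(Q_j)$ gives $\|F\|_p\le CJ_j$. Since $2p'\ge4$, (4.1) gives $\|F\|_4\le CRH$. By Hölder's inequality,
$$\int F^2\le\Big(\int F^p\Big)^{\frac2{4-p}}\Big(\int F^4\Big)^{\frac{2-p}{4-p}}\le CJ_j^p(RH)^{2\varepsilon}\le Ce^{26}R_0J_j^p .$$
Thus $\lambda\int\chi_j|\nabla a||u|^2\le Cc_0R_0J_j^p$.

Let $K=C_*H^6$ with $C_*\ge1$. If $J_j>K$, then $H^2J_j^{p-1}+H^3J_j\le2C_*^{-1/2}J_j^p$, because $p>3/2$. So for finite $I\subset\{j:J_j>K\}$, (4.2) becomes
$$\int\chi_IS(Dv):Dv\le C_2\big(C_*^{-1/2}+c_0R_0\big)\sum_IJ_j^p+C_2\sum_{\partial I}J_j^3,$$
where $C_2$ is independent of $C_*$, $R_0$ and $c_0$.

### Choice of constants

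First fix $C_*\ge1/\delta$ so large that $C_2C_*^{-1/2}\le\delta/2$, and that $J_j\le K$ on every cell where $v=a$.

Provided $C_2c_0R_0\le\delta/2$, Lemma 6 gives $J_j^p\le CH^{18}$. Consequently
$$\sup_jJ_j+\|u\|_*\le C_3H^{12},$$
with $C_3\ge1$ independent of $R_0$, $c_0$, $p$ and $k$.

Now take $R_0=C_3$ and $c_0=\min\{1,\delta/(2C_2C_3)\}$. Then $\|u\|_*\le R$, so $\lambda=1$. Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 3

Constants may now depend on all the data. Write $b=\nabla^\perp\theta$. After cutting off away from $\overline G$, we may assume that $\theta\in W^{2,p}\cap W^{1,\infty}$ has compact support.

Let $V$ be the space of solenoidal fields in $W_0^{1,p}(G)$, extended by zero. The proof of Lemma 4 gives $u\in V$ such that $v=b+u$ satisfies
$$\int_GS(Dv):D\varphi+\lambda\,Wv\cdot\varphi=\langle f,\varphi\rangle\quad(\varphi\in V),\qquad\lambda=\eta(\|u\|_{2p'}/R).$$
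It suffices to bound $J=1+\|Du\|_p$ independently of $R$. We may assume that $M:=J^{1-\gamma}\ge\sup|\theta|$, since otherwise $J$ is already bounded.

Write $u=\nabla^\perp\phi$ with $\phi$ compactly supported, and let $\psi=\theta+\phi$. The function $\phi$ takes constant values $c_1,\dots,c_m$ on the finitely many components of $\mathbb R^2\setminus\overline G$. Put
$$h(s)=1-\prod_{i=1}^m\Big(1-\eta\Big(\frac{s-c_i}M\Big)\Big),\qquad a=\nabla^\perp\big(\theta\,h(\psi)\big)=h(\psi)\,b+\theta\,h'(\psi)\,v .$$
Outside $\overline G$ we have $h(\psi)=1$, so $a=b=v$ there. Hence $v-a\in V$.

We have $|h'|\le C/M$ and $|h''|\le C/M^2$, and $a$ vanishes outside $E=\bigcup_i\{|\psi-c_i|<2M\}$. Lemma 7 with $g=\nabla\psi$ gives $\int_E|v|^s\le CMJ^{s-1}$ for $s=p'$ and $s=2p$. Moreover,
$$|\nabla a|\le|\nabla b|+C\Big(\frac{|v|+|\nabla v|}M+\frac{|v|^2}{M^2}\Big)1_E,\qquad |Wv\cdot a|\le C|\nabla v||v|\,1_E .$$
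As in (3.7) and (3.8), it follows that
$$\|\nabla a\|_p\le CJ^{1-\mu},\qquad \int|Wv\cdot a|\le CJ^{p-\mu}.$$

Testing with $v-a$, and using (1.1) and $Wv\cdot v=0$, we obtain
$$J^p\le C\,(J^{p-\mu}+J).$$
Since $\mu>0$ and $p>1$, this bounds $J$ independently of $R$. For large $R$ we therefore have $\lambda=1$, and $v$ is a weak solution. ∎
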